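\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\hs}{\mathsf{h}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Coordinated Multi-Point Transmission without Channel State Information: The Exact Degrees of Freedom of Locally Connected Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cooperative transmission is usually analyzed with precise channel state information at the transmitters (CSIT). In this work, its value is determined for locally connected networks whose transmitters know only the topology and the fading statistics. The network has $K$ transmitter/receiver pairs, and each transmitter reaches its own receiver and the next $L$ receivers. Without cooperation, time division is optimal, and the asymptotic per user degrees of freedom (DoF) is $\frac{2}{L+2}$. Linear cooperation is known to give no gain for $L\le2$, and it has been asked whether time division remains optimal for every $L$. The answer is shown to be negative. Under fast fading, with arbitrary message sharing and arbitrary codes, the asymptotic per user DoF is shown to be exactly
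\[
\max_{a\in\{0,1,2,\ldots\}}\frac{a+2}{L+2^{a+1}}.
\]
Cooperation therefore helps if and only if $L\ge3$, and the gain over time division grows like $\frac12\log_2L$. The optimal scheme uses fractional reuse and repetition, and makes each bit available at no more than two transmitters. The converse rests on an entropy inequality for information that is shared among linearly ordered receivers.
\end{abstract}

\section{Introduction}\label{sec:intro}

Interference limits the throughput of dense cellular networks. One remedy is to connect the base stations through a backhaul, so that several of them can take part in delivering the same message. This is known as Coordinated Multi-Point (CoMP) transmission. Its benefit at high signal-to-noise ratio is measured by the degrees of freedom (DoF), the pre-log factor of the sum capacity.

El Gamal, Annapureddy and Veeravalli~\cite{EAV} studied CoMP transmission in locally connected networks, where transmitter $j$ reaches receivers $j,\ldots,j+L$. Their key idea was to design the assignment of messages to transmitters together with the pattern of active nodes. They divide the network into clusters, each with $2m$ active transmitters followed by $L$ silent ones. The active transmitters serve the $m$ receivers at each end of the cluster, so a message need not be sent by the transmitter with its own index. Zero-forcing then gives $\frac{2m}{2m+L}$ DoF per user when each message is available at $m$ transmitters.

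Zero-forcing requires channel state information at the transmitters (CSIT) whose precision grows with the transmit power. If the transmitters know only which links exist, the case $m=1$ of the above scheme still works. It is a time division (TDMA) scheme with $\frac{2}{L+2}$ DoF per user, and it is optimal when messages are not shared~\cite{MJ}. El Gamal showed that linear cooperation cannot improve on it for $L=1$~\cite{EG1} or for $L=2$~\cite{EG2}, even if every message is available everywhere. He asked in~\cite[Section V]{EG2} whether this is particular to these two models, or whether TDMA is optimal for all locally connected networks with no CSIT.

We answer this question, and determine the per user DoF for every $L$ with no restriction on the code. The clusters of~\cite{EAV} turn out to be the right structure without CSIT as well. When $m$ is a power of two, coding across the shifts of the cluster pattern delivers $2+\log_2m$ DoF per cluster, in place of $2m$. We prove that the best such $m$ is information theoretically optimal under fast fading.

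\subsection{Document Organization}
Section~\ref{sec:related} reviews related work, and Section~\ref{sec:setup} gives the model. The results are summarized in Section~\ref{sec:summary}. The coding scheme is presented in Section~\ref{sec:ach}, and the converse in Section~\ref{sec:conv}. Sections~\ref{sec:discussion} and~\ref{sec:conclusions} contain a discussion and concluding remarks. The proof of one lemma is deferred to the Appendix.

\subsection{Related Work}\label{sec:related}
Communication with only topological knowledge at the transmitters was formulated by Jafar~\cite{Jafar}, and its fast fading version was studied in~\cite{NA}. Yi and Gesbert~\cite{YG} added transmitter cooperation. For the cyclic version of our network, their scheme achieves the symmetric DoF $\frac{2}{L+2}$. Splitting a linear network by silencing transmitters goes back at least to~\cite{LSW}.

Two receivers can be sent three symbols in two slots when their CSIT alternates~\cite{TJSP}, or when their connectivity alternates~\cite{SGJ}. That scheme is the building block of our case $m=2$, and our general scheme extends it to many scales. A logarithmic gain from cooperation under finite precision CSIT was found by Chan, Wang and Jafar~\cite{CWJ}; see also~\cite{JC}. Their gain is relative to treating interference as noise, and is attained by superposition in a specially constructed network with a hierarchy of link strengths. Here, the network is given, and all links have the same strength exponent.

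Davoodi and Jafar~\cite{DJ} introduced the aligned images method, which bounds the probability that two codewords look alike at a receiver. The estimate~\eqref{eq:collision} in the Appendix is of this type. The proof of Lemma~\ref{lem:entropy} uses the chain rule argument behind Shearer's inequality~\cite{CGFS}.

\section{Problem Setup}\label{sec:setup}

We write $[p,q]=\{p,p+1,\ldots,q\}$ and $[K]=[1,K]$. Logarithms are to base two. Entropy is denoted by $\Hs$, and differential entropy by $\hs$. The floor of a complex number is taken separately in its real and imaginary parts.

\subsection{Channel Model}
There are $K$ transmitters and $K$ receivers, each with one antenna. For a connectivity parameter $L\ge1$, receiver $k$ observes
\begin{equation}\label{eq:channel}
Y_k(t)=\sum_{j=k-L}^{k}H_{kj}(t)X_j(t)+Z_k(t),
\end{equation}
where $X_j(t)=0$ for $j\le0$, and the noise is i.i.d.\ $\mathcal{CN}(0,1)$. The coefficients $H_{kj}(t)$ are independent across links and i.i.d.\ over time. Each has a density on $\mathbb{C}$ bounded by $f_{\max}$ and a second moment at most $\sigma^2$, where neither constant depends on the transmit power. Rayleigh and Rician fading are examples. The receivers know the collection $\bm H$ of all coefficients. The transmitters know only its distribution.

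\subsection{Cooperation Model}
Receiver $k$ wants a message $W_k$. The messages are independent and uniformly distributed, and we write $W=(W_1,\ldots,W_K)$. Every transmitter may know all of them. In a code of length $n$, each sequence $X_j^n$ is an arbitrary function of $W$ with $\sum_t|X_j(t)|^2\le nP$. An upper bound in this model applies to every message assignment.

\subsection{Degrees of Freedom}
Let $C_\Sigma(P)$ be the supremum of the sum rates that are achievable with vanishing average error probability. The sum DoF and the asymptotic per user DoF are
\begin{equation}
\eta_L(K)=\limsup_{P\to\infty}\frac{C_\Sigma(P)}{\log P},
\qquad
\tau_L=\lim_{K\to\infty}\frac{\eta_L(K)}{K}.
\end{equation}
The existence of the second limit is part of our result.

\section{Informal Summary of Results}\label{sec:summary}

Define
\begin{equation}\label{eq:tau}
\tau_L^*=\max_{a\in\{0,1,2,\ldots\}}\frac{a+2}{L+2^{a+1}}.
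\end{equation}
Theorems~\ref{thm:ach} and~\ref{thm:conv} show that for all $K$ and $L$,
\begin{equation}\label{eq:main}
(K-2L)\,\tau_L^*\;\le\;\eta_L(K)\;\le\;(K+L)\,\tau_L^*,
\end{equation}
and hence $\tau_L=\tau_L^*$.

In~\eqref{eq:tau}, the term with index $a+1$ is at least the term with index $a$ exactly when $L\ge(a+1)2^{a+1}$. The maximum is therefore attained by any $a$ with
\begin{equation}\label{eq:range}
a\,2^a\le L\le(a+1)2^{a+1}.
\end{equation}
The resulting values are listed in Table~\ref{tab:results}. For $L\le2$, the result removes the linearity assumption of~\cite{EG1} and~\cite{EG2}. For $L\ge3$, it shows that TDMA is strictly suboptimal.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & $1\le L\le2$ & $2\le L\le8$ & $8\le L\le24$ & $24\le L\le64$ & $L\to\infty$\\ \hline
No cooperation & $\frac{2}{L+2}$ & $\frac{2}{L+2}$ & $\frac{2}{L+2}$ & $\frac{2}{L+2}$ & $\sim\frac2L$\\ \hline
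Cooperation & $\frac{2}{L+2}$ & $\frac{3}{L+4}$ & $\frac{4}{L+8}$ & $\frac{5}{L+16}$ & $\sim\frac{\log L}{L}$\\ \hline
\end{tabular}
\caption{Asymptotic per user DoF with no CSIT.}
\label{tab:results}
\end{table}

\subsection{Proof Techniques}
The scheme attaches a data stream to each interval of receivers whose length is a power of two, up to $2^a$. The stream is sent once for the left half of its interval and once for the right half. Each receiver decodes the streams whose intervals contain it, from the longest to the shortest.

The converse for $L=1$ in~\cite{EAV} reconstructs transmit signals from a subset of the received signals. We also argue through reconstruction, in three steps. Lemma~\ref{lem:resolve} shows that decoding without CSIT forces a receiver to resolve, in effect, the leading digits of the individual transmit signals that it hears. A digit is then common to several receivers. Lemma~\ref{lem:entropy} bounds the joint entropy of the receivers' knowledge in terms of these overlaps. Lemma~\ref{lem:count} evaluates the bound by counting the nodes of a binary tree, which produces exactly the expression~\eqref{eq:tau}.

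\section{Achievable Degrees of Freedom}\label{sec:ach}

\subsection{Prior Work}\label{sec:clusters}
We first recall the clusters of~\cite{EAV}. Fix $m\le L$, and let $T=L+2m$. The cluster with offset $c$ has active transmitters $[c+1,c+2m]$ and silent transmitters $[c+2m+1,c+T]$. The clusters whose offsets lie in one residue class modulo $T$ tile the network. When they are used together, the following two properties hold.
\begin{enumerate}
\item[(F)] A receiver $k\in[c+1,c+m]$ hears exactly the active transmitters $[c+1,k]$.
\item[(B)] A receiver $k\in[c+L+m+1,c+L+2m]$ hears exactly the active transmitters $[k-L,c+2m]$.
\end{enumerate}
Fractional reuse runs through the $T$ residue classes in $T$ slots, where a slot is a long block of channel uses. In~\cite{EAV}, the slots are coded separately and reuse serves to equalize the rates. We code across them.

The \emph{forward slot of $q$} is the slot that uses the offset $c=q-m$. In this slot, the receivers in (F) are $[q-m+1,q]$. The \emph{backward slot of $p$} is the slot that uses the offset $c=p-L-m-1$. In this slot, the receivers in (B) are $[p,p+m-1]$, and they are served by the transmitters $[p-L,p-L+m-1]$.

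\subsection{Example: $L=3$}
Let $m=2$, so that $T=7$. For each $k$ away from the ends of the network, take three streams $S_{k,k+1}$, $S_k^+$ and $S_k^-$.

In the forward slot of $k+1$, transmitter $k$ sends $S_{k,k+1}$, and transmitter $k+1$ sends $S_{k+1}^+$. Receiver $k$ hears only $S_{k,k+1}$, while receiver $k+1$ hears both streams.

In the backward slot of $k$, transmitter $k-2$ sends $S_{k,k+1}$ again, and transmitter $k-3$ sends $S_k^-$. Now receiver $k+1$ hears only $S_{k,k+1}$, while receiver $k$ hears both streams.

As in~\cite{SGJ}, each of the two receivers decodes $S_{k,k+1}$ in one slot and subtracts it in the other. Every user thus obtains three streams in seven slots. The per user DoF is $\frac37$, whereas TDMA gives $\frac25$.

\subsection{Achieving a Logarithmic Cooperation Gain}

\begin{thm}\label{thm:ach}
Let $a\ge0$ be an integer with $2^a\le L$. Then all users in $[L+1,K-L]$ can simultaneously achieve $\frac{a+2}{L+2^{a+1}}$ DoF each, with every message bit available at no more than two transmitters. In particular, $\eta_L(K)\ge(K-2L)\tau_L^*$.
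\end{thm}

\begin{proof}
Let $m=2^a$. For each $p\in[L+1,K-L]$, split $W_p$ into $a+2$ streams of equal rate. Two of them, $S_p^+$ and $S_p^-$, are associated with the interval $[p,p]$. The others are the streams $S_{p,q}$ with $q=p+2^i-1$ and $1\le i\le a$, and $S_{p,q}$ is associated with the interval $[p,q]$. Each stream is encoded with its own Gaussian codebook of power $P$, whose length is one slot.

A stream with interval $[p,q]$ can be sent in two ways.
\begin{itemize}
\item Its \emph{forward copy} is sent by transmitter $p$ in the forward slot of $q$.
\item Its \emph{backward copy} is sent by transmitter $q-L$ in the backward slot of $p$.
\end{itemize}
We send both copies of $S_{p,q}$, only the forward copy of $S_p^+$, and only the backward copy of $S_p^-$. All the transmitters and receivers involved lie in $[K]$. Since $q-p<m$, forward copies use the first $m$ active transmitters of a cluster, and backward copies use the last $m$. The cluster and the transmitter determine the interval, so no transmitter sends two codewords in one slot.

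We claim that each receiver $k$ can decode every stream whose interval contains $k$. We proceed in order of decreasing length. Consider such a stream, with interval $[p,q]$ of length $2^i$, and suppose that the longer ones have been decoded.

\textbf{Case 1:} Either $i\ge1$ and $k$ lies in the left half of $[p,q]$, or the stream is $S_k^+$. Then $q-k+1>2^{i-1}$. By (F), in the forward slot of $q$, receiver $k$ hears exactly the forward copies with intervals $[p',q]$, $p'\le k$. These intervals contain $k$, and their lengths are distinct powers of two that exceed $2^{i-1}$. Apart from $[p,q]$, they are therefore longer than $2^i$. The receiver subtracts the corresponding codewords and is left with the desired codeword in Gaussian noise.

\textbf{Case 2:} Either $i\ge1$ and $k$ lies in the right half of $[p,q]$, or the stream is $S_k^-$. Then $k-p+1>2^{i-1}$. By (B), in the backward slot of $p$, receiver $k$ hears exactly the backward copies with intervals $[p,q']$, $q'\ge k$. The same argument applies.

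Every decoding step takes place over a single interference-free link. All steps succeed if the rate of each stream, per channel use of its slot, is below $\min_{k,j}\E\log(1+P|H_{kj}|^2)$. Since the densities are bounded, this is at least $\log P-O(1)$. Each of the stated users receives $a+2$ streams in $L+2^{a+1}$ slots. Finally, any $a$ satisfying~\eqref{eq:range} has $2^a\le L$, which gives the last assertion.
\end{proof}

\section{DoF Upper Bound}\label{sec:conv}

Throughout this section, we enlarge the network by allowing the transmitters $j\in[1-L,0]$ in~\eqref{eq:channel} to be active. This can only increase the capacity. Fix $P\ge4$ and a sequence of codes with vanishing error probability. By Fano's inequality, $\Hs(W_k\mid Y_k^n,\bm H)\le n\epsilon_n$ for all $k$, where $\epsilon_n\to0$. Constants in $O(\cdot)$ depend only on $K$, $L$, $f_{\max}$ and $\sigma$.

\subsection{Reconstruction of Transmit Signals}

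Let $B=\lceil\frac12\log P\rceil$. A \emph{profile} is a vector $\lambda\in[0,B]^n$, and we write $|\lambda|=\sum_t\lambda(t)$. The inputs heard by receiver $k$, quantized according to $\lambda$, are
\begin{equation}
Q_k(\lambda)=\left(\left\lfloor2^{-\lambda(t)}X_j(t)\right\rfloor:\ j\in[k-L,k],\ t\in[n]\right).
\end{equation}
Let $\Omega$ be the collection of all the coarsest values $\lfloor2^{-B}X_j(t)\rfloor$.

\begin{lem}\label{lem:resolve}
There are profiles $\Lambda_1,\ldots,\Lambda_K$, each a function of $W$, with the following property. Let
\[
\Gamma=(\Omega,\Lambda_1,\ldots,\Lambda_K),\qquad D_k=\big(W_k,Q_k(\Lambda_k)\big).
\]
Then $\Hs(\Gamma)\le n\delta$, and for every $k$ and every profile $\Lambda'$ that is a function of $\Gamma$ and satisfies $\Lambda'\ge\Lambda_k$ in each coordinate,
\begin{equation}\label{eq:resolve}
\Hs\big(D_k\mid Q_k(\Lambda'),\Gamma\big)\le2\,\E\big[|\Lambda'|-|\Lambda_k|\big]+n\delta .
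\end{equation}
Here $\delta=O(\log\log P)+\epsilon_n$ does not depend on $\Lambda'$.
\end{lem}

The proof is in the Appendix. To interpret~\eqref{eq:resolve}, note that refining $L+1$ complex inputs by one binary digit could reveal $2(L+1)$ bits. The lemma says that in refining down to $\Lambda_k$, each digit position reveals only two bits on average, as if a single input were present, and that $W_k$ comes at no further cost.

\subsection{An Entropy Inequality for Ordered Receivers}

The next lemma does not involve the channel. Consider a finite family of random variables $\xi_x$, where each index $x$ has a fixed \emph{audience} ${\cal A}_x\subseteq[K]$. For $k\in[K]$ and an integer $\theta\ge1$, define
\begin{align*}
C^+_{k,\theta}&=\big(\xi_x:\ k\in{\cal A}_x,\text{ and at least $\theta$ elements of ${\cal A}_x$ are larger than $k$}\big),\\
C^-_{k,\theta}&=\big(\xi_x:\ k\in{\cal A}_x,\text{ and at least $\theta$ elements of ${\cal A}_x$ are smaller than $k$}\big).
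\end{align*}
Let $\Theta=\{1,2,4,8,\ldots\}$. All random variables below take finitely many values.

\begin{lem}\label{lem:entropy}
Suppose that $D_k$ determines $\xi_x$ whenever $k\in{\cal A}_x$. Then
\begin{equation}\label{eq:entropy}
\Hs(D_1,\ldots,D_K)\le\sum_{\theta\in\Theta}\frac{1}{2\theta}\sum_{k=1}^K\Hs\big(D_k\mid C^+_{k,\theta},C^-_{k,\theta}\big).
\end{equation}
\end{lem}

\begin{proof}
Let $G_\theta$ be the collection of the variables $\xi_x$ with $|{\cal A}_x|\ge\theta+1$. It contains $G_{2\theta}$, $C^+_{k,\theta}$ and $C^-_{k,\theta}$. Put
\[
d(\theta)=\sum_k\Hs(D_k\mid G_\theta),\qquad
e(\theta)=\sum_k\Hs\big(D_k\mid C^+_{k,\theta},C^-_{k,\theta}\big).
\]

Fix $\theta$. For $\xi_x$ in $G_\theta$, let $r(x)$ be the $(\theta+1)$-th largest element of ${\cal A}_x$. List these variables in order of nonincreasing $r(x)$. Let $h_x$ be the entropy of $\xi_x$ given $G_{2\theta}$ and all earlier variables in the list, so that $\sum_xh_x=\Hs(G_\theta\mid G_{2\theta})$.

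Let $F_k$ consist of the listed variables with $k\in{\cal A}_x$ and $r(x)<k$. Each listed variable belongs to $F_k$ for exactly $\theta$ values of $k$. Every variable in $C^+_{k,\theta}$ has $r(x)\ge k$, and so it precedes every variable in $F_k$. Since $F_k$ is a function of $D_k$ and also a function of $G_\theta$,
\begin{align*}
\Hs(D_k\mid C^+_{k,\theta},G_{2\theta})-\Hs(D_k\mid G_\theta)
&=I(D_k;G_\theta\mid C^+_{k,\theta},G_{2\theta})\\
&\ge\Hs(F_k\mid C^+_{k,\theta},G_{2\theta})
\;\ge\sum_{x:\ \xi_x\text{ in }F_k}h_x .
\end{align*}
The last step uses the chain rule and the fact that conditioning reduces entropy. Summing over $k$ gives
\begin{equation}\label{eq:sweep}
\sum_k\Hs(D_k\mid C^+_{k,\theta},G_{2\theta})-d(\theta)\ge\theta\,\Hs(G_\theta\mid G_{2\theta}).
\end{equation}
By reversing the order of the receivers,~\eqref{eq:sweep} also holds with $C^-_{k,\theta}$ in place of $C^+_{k,\theta}$.

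Both $C^+_{k,\theta}$ and $C^-_{k,\theta}$ are functions of $D_k$. Dropping their subscripts, we have
\begin{align}
\Hs(D_k\mid C^+,G_{2\theta})+\Hs(D_k\mid C^-,G_{2\theta})
&=2\Hs(D_k\mid G_{2\theta})-\Hs(C^+\mid G_{2\theta})-\Hs(C^-\mid G_{2\theta})\notag\\
&\le2\Hs(D_k\mid G_{2\theta})-\Hs(C^+,C^-\mid G_{2\theta})\notag\\
&=\Hs(D_k\mid G_{2\theta})+\Hs(D_k\mid C^+,C^-,G_{2\theta}).\label{eq:merge}
\end{align}
The sum of the last line over $k$ is at most $d(2\theta)+e(\theta)$. Add the two versions of~\eqref{eq:sweep}, apply~\eqref{eq:merge}, and divide by $2\theta$, to obtain
\begin{equation}\label{eq:telescope}
\Hs(G_\theta\mid G_{2\theta})\le\frac{d(2\theta)}{2\theta}-\frac{d(\theta)}{\theta}+\frac{e(\theta)}{2\theta}.
\end{equation}
Now sum~\eqref{eq:telescope} over $\theta\in\Theta$. The collection $G_\theta$ is empty for $\theta\ge K$, and $d(\theta)$ is bounded. Both sides therefore telescope, and
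\[
\Hs(G_1)+d(1)\le\sum_{\theta\in\Theta}\frac{e(\theta)}{2\theta}.
\]
The statement follows, since $\Hs(D_1,\ldots,D_K)\le\Hs(G_1)+d(1)$.
\end{proof}

\subsection{Counting Exposed Receivers}

Let ${\cal V}\subseteq[K]$. We call $k\in{\cal V}$ \emph{$\theta$-exposed in ${\cal V}$} if, for some $j\in[k-L,k]$, the set ${\cal V}\cap[j,j+L]$ has fewer than $\theta$ elements smaller than $k$ and fewer than $\theta$ elements larger than $k$. Let $N_\theta({\cal V})$ be the number of such $k$.

\begin{lem}\label{lem:count}
For every ${\cal V}\subseteq[K]$,
\begin{equation}
\sum_{\theta\in\Theta}\frac{N_\theta({\cal V})}{2\theta}\le(K+L)\,\tau_L^*.
\end{equation}
\end{lem}

\begin{proof}
We may assume that $\nu=|{\cal V}|\ge1$. Extend ${\cal V}$ to the integers with period $K+L$, and list the result as $\cdots<v_0<v_1<\cdots$, so that $v_{i+\nu}=v_i+K+L$. A \emph{block} is an index range from $i$ to $i+2\theta$, with $\theta\in\Theta$. Its \emph{size} is $2\theta$ and its \emph{length} is $v_{i+2\theta}-v_i$. The length is at least the size. A block is \emph{heavy} if its length is at least $L+2$, and \emph{light} otherwise.

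The extension adds no point to $[1-L,K+L]$. Thus, if $v_i\in{\cal V}$ is $\theta$-exposed through transmitter $j$, then $v_{i-\theta}<j$ and $v_{i+\theta}>j+L$, and the block from $i-\theta$ to $i+\theta$ is heavy. Among any $\nu$ consecutive starting indices, at least $N_\theta({\cal V})$ therefore start a heavy block of size $2\theta$.

Take a block of size $2^h$, and halve it repeatedly down to blocks of size two. This gives a binary tree of blocks. We claim that
\begin{equation}\label{eq:tree}
\text{number of heavy nodes}\ \le\ \tau_L^*\times\text{length of the root}.
\end{equation}
The parent of a heavy node is heavy, so we may assume that the root is heavy. Call a heavy node \emph{terminal}, \emph{unary} or \emph{binary} if it has zero, one or two heavy children, respectively. The number of binary nodes is one less than the number of terminal nodes.

Partition the heavy nodes into downward paths, each ending in a terminal node. To do so, start at the root, and at each binary node continue into the left child and start a new path at the right child. Let $u_\ell$ be the number of unary nodes on path $\ell$. The number of heavy nodes is then less than $\sum_\ell(u_\ell+2)$.

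The light children of the unary nodes on path $\ell$ have distinct sizes, so their total length is at least
\[
2+4+\cdots+2^{u_\ell}=2^{u_\ell+1}-2 .
\]
The terminal node of the path has length at least $L+2$. Over all paths, the terminal nodes and the light children of unary nodes partition the root. Hence, by~\eqref{eq:tau},
\[
\text{length of the root}\ \ge\ \sum_\ell\big(L+2^{u_\ell+1}\big)\ \ge\ \frac{1}{\tau_L^*}\sum_\ell(u_\ell+2),
\]
which proves~\eqref{eq:tree}.

Finally, choose the starting index of the root uniformly from $[\nu]$. The expected length of the root is $2^h(K+L)/\nu$. For $2\theta\le2^h$, the tree has $2^h/(2\theta)$ nodes of size $2\theta$, and each is heavy with probability at least $N_\theta({\cal V})/\nu$. Taking expectations in~\eqref{eq:tree} gives
\[
\sum_{\theta\in\Theta:\ 2\theta\le2^h}\frac{N_\theta({\cal V})}{2\theta}\le(K+L)\,\tau_L^*,
\]
and we let $h\to\infty$.
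\end{proof}

\subsection{The Sum Capacity Bound}

\begin{thm}\label{thm:conv}
For all $K$ and $L$, and also with the additional transmitters $[1-L,0]$,
\begin{equation}
C_\Sigma(P)\le(K+L)\,\tau_L^*\log P+O(\log\log P).
\end{equation}
\end{thm}

\begin{proof}
Take $\Lambda_k$, $\Gamma$ and $D_k$ from Lemma~\ref{lem:resolve}. For each time $t$ and each level $b\in[0,B-1]$, let
\[
{\cal V}(t,b)=\{k\in[K]:\Lambda_k(t)\le b\}.
\]
These sets are functions of $\Gamma$, and they increase with $b$.

Let $\xi_{j,t,b}$ be the pair of bits obtained by reducing the real and imaginary parts of $\lfloor2^{-b}X_j(t)\rfloor$ modulo two. Give this digit the audience ${\cal V}(t,b)\cap[j,j+L]$. Conditioned on a value of $\Gamma$, the audiences are fixed. Moreover, if $k$ is in the audience of $\xi_{j,t,b}$, then $j\in[k-L,k]$ and $\Lambda_k(t)\le b$, so $D_k$ determines that digit. We apply Lemma~\ref{lem:entropy} for each value of $\Gamma$ and average. Since $D_k$ contains $W_k$,
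\begin{equation}\label{eq:start}
\Hs(W\mid\Gamma)\le\sum_{\theta\in\Theta}\frac1{2\theta}\sum_k\Hs\big(D_k\mid C^+_{k,\theta},C^-_{k,\theta},\Gamma\big).
\end{equation}

Fix $k$ and $\theta$. If $k$ is $\theta$-exposed in a set, it is $\theta$-exposed in every subset that contains it. The levels $b$ at which $k$ is $\theta$-exposed in ${\cal V}(t,b)$ therefore form a possibly empty interval
\[
\big[\Lambda_k(t),\ \Lambda'_{k,\theta}(t)-1\big].
\]
This defines a profile $\Lambda'_{k,\theta}\ge\Lambda_k$ that is a function of $\Gamma$, and
\begin{equation}\label{eq:levels}
\sum_k\big(|\Lambda'_{k,\theta}|-|\Lambda_k|\big)=\sum_{t=1}^n\sum_{b=0}^{B-1}N_\theta\big({\cal V}(t,b)\big).
\end{equation}

At a level $b\ge\Lambda'_{k,\theta}(t)$, receiver $k$ belongs to ${\cal V}(t,b)$ and is not $\theta$-exposed. Every digit $\xi_{j,t,b}$ with $j\in[k-L,k]$ then belongs to $C^+_{k,\theta}$ or to $C^-_{k,\theta}$. Together with $\Gamma$, which contains $\Omega$, these digits determine $Q_k(\Lambda'_{k,\theta})$. Lemma~\ref{lem:resolve} now gives
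\begin{equation}\label{eq:each}
\Hs\big(D_k\mid C^+_{k,\theta},C^-_{k,\theta},\Gamma\big)\le2\,\E\big[|\Lambda'_{k,\theta}|-|\Lambda_k|\big]+n\delta .
\end{equation}
Combining~\eqref{eq:start}--\eqref{eq:each}, and using $\sum_{\theta\in\Theta}\frac1{2\theta}=1$, we obtain
\begin{align*}
\Hs(W)&\le\Hs(\Gamma)+\Hs(W\mid\Gamma)\\
&\le(K+1)n\delta+2\,\E\sum_{t=1}^n\sum_{b=0}^{B-1}\sum_{\theta\in\Theta}\frac{N_\theta({\cal V}(t,b))}{2\theta}\\
&\le(K+1)n\delta+2nB\,(K+L)\,\tau_L^*,
\end{align*}
where the last step is Lemma~\ref{lem:count}. Since $2B\le\log P+2$, the theorem follows on dividing by $n$ and letting $n\to\infty$.
\end{proof}

\begin{cor}\label{cor:main}
For every $L\ge1$,
\begin{equation}
\tau_L=\max_{a\in\{0,1,2,\ldots\}}\frac{a+2}{L+2^{a+1}}.
\end{equation}
This exceeds $\frac{2}{L+2}$ if and only if $L\ge3$. As $L\to\infty$, the difference between $L\tau_L$ and $\log L-\log\log L$ stays bounded.
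\end{cor}

\begin{proof}
Theorems~\ref{thm:ach} and~\ref{thm:conv} give~\eqref{eq:main}, and hence the formula. By~\eqref{eq:range}, $a=0$ is optimal for $L\le2$, while $\frac3{L+4}>\frac2{L+2}$ for $L\ge3$. If $a\ge1$ satisfies~\eqref{eq:range}, then $2^{a+1}\le2L/a$, so that $a\le L\tau_L\le a+2$. Taking logarithms in~\eqref{eq:range} shows that $a$ is within a constant of $\log L-\log\log L$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Message Assignment Strategy}
The converse allows every transmitter to know every message, but the optimal scheme needs little sharing. Parts of $W_k$ are placed at transmitter $k$ and at the transmitters $k-L+2^i-1$, $0\le i\le a$. All of these are connected to receiver $k$. Thus local cooperation is optimal, as it is with perfect CSIT~\cite{EAV}. A cooperation order of $a+2$ suffices if whole messages must be assigned. If messages can be split, the backhaul carries $\frac{2a+2}{a+2}<2$ bits per delivered bit, however large $L$ is.

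\subsection{Cyclic Networks}
The regular networks of~\cite{YG} are obtained by reading the indices in~\eqref{eq:channel} modulo $K$. Let $a$ satisfy~\eqref{eq:range}, and let $K$ be a multiple of $L+2^{a+1}$. The clusters then tile the cycle, and the scheme of Theorem~\ref{thm:ach} gives every user $\tau_L^*$ DoF. Conversely, any $K-L$ consecutive receivers and the $K$ transmitters form the enlarged network of Theorem~\ref{thm:conv}. Under fast fading, the symmetric DoF therefore lies between $\tau_L^*$ and $\frac{K}{K-L}\tau_L^*$.

\subsection{Channel Variation}
The scheme only subtracts codewords that have already been decoded. It therefore achieves the same DoF for any coherence time, and for constant nonzero coefficients. The negative answer to the question of~\cite{EG2} holds in all of these models.

The converse uses the variation of the channel in~\eqref{eq:collision}. It allows the densities to be concentrated around known estimates to any precision that does not grow with $P$. It does not cover coefficients that stay exactly constant over several channel uses, and we do not know whether $\tau_L^*$ can be exceeded in that case.

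\section{Conclusions}\label{sec:conclusions}

We determined the asymptotic per user DoF of locally connected fast fading networks with cooperating transmitters and no CSIT, for every connectivity parameter $L$. TDMA is optimal among all codes for $L\le2$, and is strictly suboptimal for $L\ge3$. The gain from cooperation is unbounded in $L$, although each bit is shared by at most two transmitters. The optimal scheme retains the flexible message assignment and fractional reuse of~\cite{EAV}, and replaces zero-forcing by repetition across the reuse slots.

\appendix[Proof of Lemma~\ref{lem:resolve}]

We choose $\Lambda_k$ so as to obtain a lower bound on $I(W;Y_k^n\mid\bm H)$, and compare it with an upper bound that holds for every profile.

\emph{Step 1: Confusion of codewords.} Fix $k$. Let $\tilde W$ be a conditionally independent copy of $W$ given $(W_k,\Omega)$, independent of the channel and the noise. Let $\tilde X_j(t)$ be its codeword symbols, and put
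\[
\Delta(t)=\max\Big\{1,\max_{j\in[k-L,k]}|X_j(t)-\tilde X_j(t)|\Big\},
\qquad
A(w)=\E\Big[\prod_t\Delta(t)^{-2}\,\Big|\,W=w\Big].
\]
The conditional density of $Y_k^n$ given $(W_k,\Omega,\bm H)$, evaluated at the actual output, is
\[
\pi^{-n}\,\E_{\tilde W}\prod_t\exp\Big(-\Big|Z_k(t)+\sum_jH_{kj}(t)\big(X_j(t)-\tilde X_j(t)\big)\Big|^2\Big).
\]

Fix $W$ and $\tilde W$, and average one factor over the noise and the channel. For $Z\sim\mathcal{CN}(0,1)$, we have $\E e^{-|Z+s|^2}=\frac12e^{-|s|^2/2}$. If $\Delta(t)>1$, integrate next over the coefficient that multiplies the largest difference. Its density is at most $f_{\max}$, so the average of the factor is at most $\pi f_{\max}\Delta(t)^{-2}$. If $\Delta(t)=1$, bound the factor by one. With $\kappa=\max\{1,\pi f_{\max}\}$, independence over time gives
\begin{equation}\label{eq:collision}
\E_{\bm H,Z}\prod_t\exp\Big(-\Big|Z_k(t)+\sum_jH_{kj}(t)\big(X_j(t)-\tilde X_j(t)\big)\Big|^2\Big)\le\kappa^n\prod_t\Delta(t)^{-2}.
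\end{equation}
For each value of $W$, apply Jensen's inequality over the channel and the noise to the negative logarithm of the density. This yields
\[
\hs(Y_k^n\mid W_k,\Omega,\bm H)\ge n\log(\pi/\kappa)-\E\log A(W).
\]
Subtracting the noise entropy $n\log(\pi e)$, we obtain
\begin{equation}\label{eq:jensen}
I(W;Y_k^n\mid W_k,\Omega,\bm H)\ge-\E\log A(W)-n\log(e\kappa).
\end{equation}

\emph{Step 2: Choice of $\Lambda_k$.} View $Q_k(\lambda)$ as a point of $\mathbb{Z}^{2(L+1)n}$, and write $Q_k(\lambda;w)$ for its value when $W=w$. Let $J=5^{2(L+1)n}$, and define
\[
\rho_\lambda(z\mid w_k,\omega)=\frac1J\Pr\big(\|Q_k(\lambda)-z\|_\infty\le2\ \big|\ W_k=w_k,\ \Omega=\omega\big).
\]
This is a probability mass function in $z$, because each lattice point is within distance two of exactly $J$ lattice points.

The messages $W$ and $\tilde W$ have the same value of $\Omega$, so $\Delta(t)<2^{B+1}$. Hence $\lambda(t)=\lfloor\log\Delta(t)\rfloor$ defines a profile. For this profile, $\prod_t\Delta(t)^{-2}\le4^{-|\lambda|}$. Also, $\Delta(t)<2^{\lambda(t)+1}$ implies that $\|Q_k(\lambda;\tilde W)-Q_k(\lambda;W)\|_\infty\le2$. Splitting the expectation in $A(w)$ according to the $(B+1)^n$ possible profiles, we get
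\begin{equation}\label{eq:split}
A(w)\le(B+1)^nJ\,\max_\lambda\ 4^{-|\lambda|}\rho_\lambda\big(Q_k(\lambda;w)\mid w_k,\omega\big),
\end{equation}
where $\omega$ is the value of $\Omega$ at $w$. Let $\Lambda_k(w)$ be a maximizer in~\eqref{eq:split}. Doing this for every $k$ defines $\Gamma$.

Since $\rho_\lambda(\cdot\mid w_k,\omega)$ is a probability mass function, the nonnegativity of relative entropy gives
\[
-\E\log\rho_{\Lambda_k}\big(Q_k(\Lambda_k)\mid W_k,\Omega\big)
\ge\Hs\big(Q_k(\Lambda_k)\mid W_k,\Omega,\Lambda_k\big)
\ge\Hs\big(Q_k(\Lambda_k)\mid W_k,\Gamma\big).
\]
By the chain rule and Fano's inequality,
\[
I(W;Y_k^n\mid\bm H)\ge\Hs(W_k)-n\epsilon_n+I(W;Y_k^n\mid W_k,\Omega,\bm H).
\]
We combine these two bounds with~\eqref{eq:jensen},~\eqref{eq:split} and $\Hs(W_k)\ge\Hs(W_k\mid\Gamma)$, and find that
\begin{equation}\label{eq:lower}
I(W;Y_k^n\mid\bm H)\ge\Hs(D_k\mid\Gamma)+2\,\E|\Lambda_k|-n\log(B+1)-n\epsilon_n-O(n).
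\end{equation}

\emph{Step 3: The entropy of $\Gamma$.} The collection $\Omega$ consists of $2(K+L)$ integer sequences of length $n$. By the power constraint, $2^B\ge\sqrt P$, and the Cauchy--Schwarz inequality, the absolute values in each sequence sum to at most $2n$. There are at most $2^n\binom{3n}{n}\le16^n$ such sequences. Therefore,
\begin{equation}\label{eq:gamma}
\Hs(\Gamma)\le8(K+L)n+Kn\log(B+1)=n\,O(\log\log P).
\end{equation}

\emph{Step 4: An upper bound for every profile.} Let $\Lambda'$ be a profile that is a function of $\Gamma$. Given $\Gamma$ and $Q_k(\Lambda')$, each input $X_j(t)$ with $j\in[k-L,k]$ is known up to an error of squared magnitude at most $2\cdot4^{\Lambda'(t)}$. Using $\bm H$, subtract the contribution of the known parts from $Y_k(t)$. Since $\bm H$ is independent of $W$, the second moment of the remainder, given $\Gamma$ and $Q_k(\Lambda')$, is at most
\[
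1+2(L+1)^2\sigma^2\,4^{\Lambda'(t)}.
\]
The Gaussian bound on differential entropy then gives
\[
I\big(W;Y_k^n\mid\Gamma,Q_k(\Lambda'),\bm H\big)\le2\,\E|\Lambda'|+O(n).
\]
As $\Gamma$ and $Q_k(\Lambda')$ are functions of $W$, it follows that
\begin{equation}\label{eq:upper}
I(W;Y_k^n\mid\bm H)\le\Hs(\Gamma)+\Hs\big(Q_k(\Lambda')\mid\Gamma\big)+2\,\E|\Lambda'|+O(n).
\end{equation}

If $\Lambda'\ge\Lambda_k$, then $Q_k(\Lambda')$ is a function of $(D_k,\Gamma)$, and so
\[
\Hs\big(D_k\mid Q_k(\Lambda'),\Gamma\big)=\Hs(D_k\mid\Gamma)-\Hs\big(Q_k(\Lambda')\mid\Gamma\big).
\]
Comparing~\eqref{eq:lower} with~\eqref{eq:upper}, and using~\eqref{eq:gamma}, proves~\eqref{eq:resolve}. None of the constants depends on $\Lambda'$. \hfill$\square$

\begin{thebibliography}{14}

\bibitem{EAV} A.~El Gamal, V.~S. Annapureddy, and V.~V. Veeravalli, ``Interference channels with coordinated multi-point transmission: Degrees of freedom, message assignment, and fractional reuse,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~6, 2014. arXiv:1211.2897.

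\bibitem{MJ} H.~Maleki and S.~A. Jafar, ``Optimality of orthogonal access for one-dimensional convex cellular networks,'' \emph{IEEE Commun. Lett.}, vol.~17, no.~9, 2013.

\bibitem{EG1} A.~El Gamal, ``Cloud-based topological interference management: A case with no cooperative transmission gain,'' arXiv:1605.05037, 2016.

\bibitem{EG2} A.~El Gamal, ``Topological interference management: Linear cooperation is not useful for Wyner's networks,'' in \emph{Proc. IEEE ISIT}, 2017. arXiv:1611.01278.

\bibitem{Jafar} S.~A. Jafar, ``Topological interference management through index coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~1, 2014.

\bibitem{NA} N.~Naderializadeh and A.~S. Avestimehr, ``Interference networks with no CSIT: Impact of topology,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~2, 2015.

\bibitem{YG} X.~Yi and D.~Gesbert, ``Topological interference management with transmitter cooperation,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~11, 2015.

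\bibitem{LSW} A.~Lapidoth, S.~Shamai (Shitz), and M.~A. Wigger, ``A linear interference network with local side-information,'' in \emph{Proc. IEEE ISIT}, 2007.

\bibitem{TJSP} R.~Tandon, S.~A. Jafar, S.~Shamai (Shitz), and H.~V. Poor, ``On the synergistic benefits of alternating CSIT for the MISO broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~7, 2013.

\bibitem{SGJ} H.~Sun, C.~Geng, and S.~A. Jafar, ``Topological interference management with alternating connectivity,'' in \emph{Proc. IEEE ISIT}, 2013. arXiv:1302.4020.

\bibitem{CWJ} Y.-C. Chan, J.~Wang, and S.~A. Jafar, ``Towards an extremal network theory: Robust GDoF gain of transmitter cooperation over TIN,'' arXiv:1901.09885, 2019.

\bibitem{JC} H.~Joudeh and G.~Caire, ``Cellular networks with finite precision CSIT: GDoF optimality of multi-cell TIN and extremal gains of multi-cell cooperation,'' arXiv:2008.08945, 2020.

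\bibitem{DJ} A.~Gholami Davoodi and S.~A. Jafar, ``Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~10, 2016.

\bibitem{CGFS} F.~R.~K. Chung, R.~L. Graham, P.~Frankl, and J.~B. Shearer, ``Some intersection theorems for ordered sets and graphs,'' \emph{J. Combin. Theory Ser. A}, vol.~43, no.~1, 1986.

\end{thebibliography}

\end{document}
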